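\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\begin{center}
{\Large\bf\boldmath The muon $g-2$ and the limits of symmetry protection\\[0.2cm]
in the lepton dipole matrix}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A flavour symmetry broken at a low scale can contribute visibly to the muon $g-2$ only if it
aligns the dipole and Yukawa matrices very precisely. Calibbi, L\'opez-Ib\'a\~nez, Melis and
Vives proposed $A_5\ltimes{\rm CP}$ with a $Z_N$ shaping symmetry that postpones the
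misalignment to a high order $n$ in the neutrino flavons, and asked whether this suppression
has a limit. We show that it does. For a finite flavour group with residual symmetries we give
an exact formula for the largest $n$ that a commuting Abelian symmetry can enforce. It is at
most $6$ for every irreducible finite subgroup of $U(3)$ with realistic mixing. For
$A_5\ltimes{\rm CP}$ it is $2$, where $7$ had been assumed. We then remove the limit with a
group of sign flips that the flavour group permutes. For any finite group and residual symmetry,
neutrino masses then arise at a chosen order $p$ and $\mu\to e\gamma$ at order $2p$, the
highest possible. The electron EDM can be protected to the same order, and a general scalar
potential costs at most four powers.
\end{abstract}

%=================
\section{Introduction}
%=================

The final Fermilab measurement of the muon anomalous magnetic moment~\cite{gm2} has an
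uncertainty of $1.5\times10^{-10}$. Its difference from the 2025 Standard Model
prediction~\cite{WP25} is
\beq
\Delta a_\mu=(3.8\pm6.3)\times10^{-10}.
\eeq
The discrepancy of 2021 has thus disappeared, although contributions of order $10^{-9}$ are
still allowed. We keep $\Delta a_\mu$ as a free parameter and ask which flavour symmetries
permit it to be observable, given the limits on lepton flavour violation (LFV).

In the conventions of Ref.~\cite{CLMV}, the dipole operators in the mass basis are
\beq
{\cal L}\supset\frac{e\,v}{8\pi^2}\,C_{\ell\ell'}\,
(\bar\ell\sigma_{\mu\nu}P_R\ell')F^{\mu\nu}+{\rm h.c.},
\eeq
and they give
\beq
\Delta a_\mu=\frac{m_\mu v}{2\pi^2}\,{\rm Re}\,C_{\mu\mu},\quad
d_e=\frac{ev}{4\pi^2}\,{\rm Im}\,C_{ee},\quad
{\rm BR}(\mu\to e\gamma)=
\frac{3\alpha\left(|C_{e\mu}|^2+|C_{\mu e}|^2\right)}{\sqrt2\,\pi\,G_F^3m_\mu^2}.
\label{eq:obs}
\eeq
The limits ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{MEG} and
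$|d_e|<4.1\times10^{-30}\,e\,$cm~\cite{JILA} therefore require
\beq
|C_{e\mu}|,\,|C_{\mu e}|\lesssim2.3\times10^{-14}~{\rm GeV}^{-2},\qquad
|{\rm Im}\,C_{ee}|\lesssim3.3\times10^{-17}~{\rm GeV}^{-2}.
\label{eq:limits}
\eeq

Calibbi, L\'opez-Ib\'a\~nez, Melis and Vives~\cite{CLMV} observed that the same flavons enter
the Yukawa and dipole matrices with different coefficients. They deduced that a large
$\Delta a_\mu$ needs a nearly diagonal Yukawa matrix, with
$Y_{12}/y_\tau\lesssim0.2^{\,8.6}$. Their $\Delta(27)$ and $A_4$ examples failed this test.
They found $A_5\ltimes{\rm CP}$ viable, on the grounds that a $Z_N$ shaping symmetry reduces
the off-diagonal entries to $y_\tau\eps_\nu^{\,n}$. Here $\eps_\nu$ is the vacuum expectation
value (vev) of the neutrino flavons in units of the flavour scale $\Lambda_f$, and their
example has $n=7$. They left open whether the suppression obtainable in this way is limited.

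Later work derived the alignment conditions with renormalisation-group effects~\cite{IPW},
built ${\cal T}_{13}$ and $A_5$ models with specified mediators~\cite{LMPRV}, classified the
selection rules of an exact residual symmetry~\cite{CHSV}, and obtained alignment from
accidental symmetries of a composite sector~\cite{silence}. Two older lines of work are closer
to ours. First, an Abelian symmetry cannot forbid the bilinears $\phi\phi^\dagger$. This is
known to affect kinetic terms~\cite{Chen} and flavon potentials~\cite{HS}, and
non-holomorphic terms were found to produce LFV in three supersymmetric $A_5$
models~\cite{LMMV}. The observation does not by itself bound $n$, because the bilinears can be
flavour diagonal in the vacuum. Second, Babu and Gabriel~\cite{BG} and Holthausen and
Schmidt~\cite{HS} enlarged the flavour group by a non-Abelian normal subgroup to remove the
dangerous quartic flavon couplings. See also Refs.~\cite{HLS,Krishnan}, the first of which
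studies LFV. Our construction borrows their idea of a group extension.

We obtain three results. Section~\ref{sec:align} replaces the texture bound by a
basis-independent one and determines $n$ for an arbitrary symmetry. Section~\ref{sec:limit}
answers the question of Ref.~\cite{CLMV} by computing the best $n$ over all commuting Abelian
shaping symmetries. Section~\ref{sec:models} applies this to the usual groups and then gives
models, with the same mixing predictions, in which $n$ is as large as desired.

%=================
\section{Alignment of the Yukawa and dipole matrices}
\label{sec:align}
%=================

Let the full flavour group ${\cal G}$ be compact, and let it act on the lepton doublets $L$ by
matrices $\rho(g)$. The Higgs is a flavour singlet. We measure flavons in units of $\Lambda_f$
and divide them into two sets of multiplets, $\phi_e$ and $\phi_\nu$, with $\vev{\phi_\nu}$
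equal to $\eps_\nu$ times a fixed vector.

The Yukawa matrix $Y$ and the flavour-basis dipole matrix $\widetilde C$ both multiply
$\bar L_iE_j$. We take them to be the most general covariant power series in the flavons and
their conjugates. Flavon-dependent kinetic terms are removed by a covariant field
redefinition, so they are included. Conjugate flavons enter $\widetilde C$ in supersymmetric
theories too, through the K\"ahler potential and the soft terms~\cite{LMMV}.

We assume that $Y_0=Y(\vev{\phi_e},0)$ has three distinct non-zero singular values, and call
the eigenvectors of $Y_0Y_0^\dagger$ $|e\rangle,|\mu\rangle,|\tau\rangle$. The matrix
\beq
M=\widetilde C\,Y^{-1}
\eeq
transforms as $M\to\rho M\rho^\dagger$. Its entries in the mass basis are
$M_{\ell\ell'}=C_{\ell\ell'}/y_{\ell'}$.

By an \emph{insertion} we mean a $3\times3$ matrix $X$, polynomial in the flavons and their
conjugates, with $X(g\phi)=\rho(g)X(\phi)\rho(g)^\dagger$. For every insertion, the symmetry
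allows the term $\eta\,(C_0/y_\mu)XY$ in $\widetilde C$.\footnote{If CP is imposed, it acts as
an antilinear involution on the insertions of a given degree. These are therefore spanned by
the CP-invariant ones, and the existence of an insertion with $X_{e\mu}\neq0$ is unaffected.
The coefficient $\eta$ is then real.} We normalise it with
$C_0=2\pi^2\Delta a_\mu/(m_\mu v)$, so that $\eta$ is naturally of order one. This term leaves
the mass basis unchanged and shifts $C_{e\mu}$ by exactly $\eta\,C_0X_{e\mu}$.
Eq.~\eqref{eq:limits} then gives
\beq
|X_{e\mu}|\;\lesssim\;\frac{3.1\times10^{-14}}{|\Delta a_\mu|}
\qquad\text{for every insertion }X .
\label{eq:bound}
\eeq
The precise meaning is this: if the left side exceeds the right by a factor $F$, then $\eta$ is
confined to a disc of radius $1/F$, whatever the other coefficients are. The condition does not
refer to a flavour basis, and it applies whether or not $XY$ appears in the Yukawa matrix.

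We define $n$ as the order of $C_{e\mu}$ in $\eps_\nu$ for generic coefficients. Let
$R\subset{\cal G}$ be the subgroup that leaves $\vev{\phi_e}$ invariant. It commutes with
$Y_0Y_0^\dagger$, so $\rho(r)|\ell\rangle=\zeta_\ell(r)|\ell\rangle$ for some phases
$\zeta_\ell$.

\begin{proposition}\label{prop:n}
The exponent $n$ is the smallest degree of a homogeneous polynomial $f$ in $\phi_\nu$ and
$\phi_\nu^\dagger$ such that
\beq
f(r\phi_\nu)=\zeta_e(r)\,\zeta_\mu(r)^{-1}f(\phi_\nu)\quad\text{for all }r\in R,
\qquad f(\vev{\phi_\nu})\neq0 .
\label{eq:semi}
\eeq
\end{proposition}

\begin{proof}
Set $\phi_e=\vev{\phi_e}$. Near $\phi_\nu=0$ the spectral projectors $\Pi_\ell$ of $YY^\dagger$
are analytic and $R$-covariant. Take the normalised vectors $\Pi_\ell|\ell\rangle$ as the mass
basis. Under $\phi_\nu\to r\phi_\nu$ they are multiplied by $\zeta_\ell(r)^{-1}\rho(r)$. Hence
$M_{e\mu}$, and each of its Taylor terms, obeys the first condition in Eq.~\eqref{eq:semi}.
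So $n$ is at least the stated degree.

Conversely, let $f$ obey Eq.~\eqref{eq:semi}. The matrix-valued polynomials in $\phi_\nu$ of
the same degree form a finite-dimensional representation of ${\cal G}$, in which
$x=f\,|e\rangle\langle\mu|$ is fixed by $R$. The map $g\vev{\phi_e}\mapsto g\cdot x$ is thus
well defined and continuous on the orbit of $\vev{\phi_e}$. Approximate it uniformly by a
polynomial in $\phi_e,\phi_e^\dagger$ and average over ${\cal G}$. The result is an insertion
$X$ whose value at $\vev{\phi_e}$ is as close to $x$ as we wish, so $X_{e\mu}\ne0$ in the
vacuum. The term of order $\deg f$ in $C_{e\mu}$ then vanishes for at most one value of $\eta$.
\end{proof}

The second step is a version, at fixed degree in $\phi_\nu$, of the saturation property of
spurion expansions~\cite{GLMQ}. Replacing $f$ by its conjugate shows that $C_{\mu e}$ has the
same exponent.

One ceiling on $n$ is familiar from minimal lepton flavour violation~\cite{MLFV}. If the
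coefficient $K$ of the Weinberg operator, with $K\to\rho K\rho^T$, is a polynomial of order $p$
in $\phi_\nu$, then $KK^\dagger$ is an insertion. Its $e\mu$ entry cannot vanish, since
oscillation data~\cite{nufit} give
\beq
\Big|\sum_im_i^2U_{ei}U_{\mu i}^*\Big|\;\ge\;
|\Delta m^2_{31}|\,|U_{e3}U_{\mu3}|-\tfrac12\Delta m_{21}^2\;>\;1.5\times10^{-4}~{\rm eV}^2 .
\label{eq:mm}
\eeq
Therefore $n\le2p$ for any symmetry, provided $K$ reproduces the data.

%=================
\section{Limit on Abelian shaping symmetries}
\label{sec:limit}
%=================

We now take ${\cal G}=G\times H$, where $G$ is finite and $H$ is any product of $Z_N$ and
$U(1)$ factors. The doublets form an irreducible triplet of $G$. Each flavon multiplet is
irreducible, so $H$ and the centre $Z$ of $G$ act on it by phases. The assumptions of the
residual-symmetry approach are the following.

\begin{enumerate}
\item[(A)] $\vev{\phi_e}$ is invariant under an Abelian group $G_e\subset G$ that gives
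distinct charges $q_e,q_\mu,q_\tau$ to the three flavours. Every element of $G$ that is
diagonal in this basis lies in $G_eZ$.
\item[(B)] The leading neutrino mass matrix is a covariant function of $\phi_\nu$ with three
distinct masses. $\vev{\phi_\nu}$ is invariant under some $S\in G$ with
$\rho(S)\not\propto{\bf 1}$. Then $\rho(S)$ has a simple eigenvalue, whose eigenvector $u$ is a
column of the leading mixing matrix $U$. We require that $u_eu_\mu\neq0$, and that no other
column has the same three moduli in any order.
\end{enumerate}

The last requirements hold for every column of the measured matrix, which has no zeros, has its
largest entry only in the first column and has its smallest only in the third. They also hold
for the first two columns of tri-bimaximal and golden-ratio mixing. We assume nothing about
the mechanism of neutrino mass or the order at which it arises.

Write each $\vev{\phi_\nu^a}$ in a basis of definite $G_e$ charges, and define
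\beq
\Delta=\{\,q-q'\;:\;\text{some single multiplet }\vev{\phi_\nu^a}
\text{ has non-zero components of charges }q\text{ and }q'\,\}.
\eeq
Let $d$ be the smallest number of elements of $\Delta$, with repetitions allowed, whose sum is
$q_e-q_\mu$. We set $d=\infty$ if there is no such sum. This number does not depend on $H$.

\begin{theorem}\label{thm:limit}
Assume {\rm(A)}.
\begin{enumerate}
\item[(i)] Every $H$ gives $n\le2d$. If $d$ is finite, equality is reached by enlarging $H$ and
adding $G$-singlet flavons. If $d=\infty$, the same procedure makes $n$ arbitrarily large.
\item[(ii)] If {\rm(B)} also holds, then $2d\le|G_e|$.
\item[(iii)] If {\rm(B)} also holds, there is an insertion with $X_{e\mu}\neq0$ that is allowed
for every $H$ and contains at most $2\,(\sum_r\dim r-1)$ flavons, counting both $\phi_e$ and
$\phi_\nu$. The sum runs over the irreducible representations of $G$.
\end{enumerate}
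\end{theorem}

Part (iii) shows that, for a given $G$, the limit cannot be evaded by forcing many powers of
$\phi_e$ into the operator.

\begin{proof}
(i) By (A), $R\subset G_eZ\times H$. Every element of $\Delta$ is the charge of a bilinear
$(\phi^a_\nu)_i(\phi^a_\nu)_j^*$ with non-zero vev, and this bilinear is neutral under
$Z\times H$. Since $\zeta_e/\zeta_\mu$ is also trivial on $Z\times H$, a product of $d$ such
bilinears satisfies Eq.~\eqref{eq:semi}. Hence $n\le2d$.

For the converse, take the multiplets complex. For each $a$, add a $U(1)_a$ under which
$\phi_\nu^a$ has charge $m$, a new singlet $\xi_a$ with vev $\eps_\nu$ has charge $-1$, and all
other fields are neutral. Each original operator survives when multiplied by powers of the
$\xi_a$ or $\xi_a^\dagger$, and the residual symmetries are unchanged. A neutral monomial of
degree below $m$ contains $\phi_\nu^a$ and $\phi_\nu^{a\dagger}$ equally often, for each $a$.
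It is therefore a product of bilinears and factors $|\xi_a|^2$. If it has non-zero vev and
$G_e$ charge $q_e-q_\mu$, it contains at least $d$ bilinears. Proposition~\ref{prop:n} gives
$n\ge\min(m,2d)$, and $m$ is arbitrary. A large enough $Z_N$ can replace each $U(1)_a$.

\smallskip
For the other two parts, let $\Gamma_e$ and $\Gamma_\nu$ be the subgroups of $G$ that multiply
each $\vev{\phi_e^a}$, respectively each $\vev{\phi_\nu^a}$, by a phase. We first show that
\beq
\rho(g)\,uu^\dagger\rho(g)^\dagger=uu^\dagger
\qquad\text{for all }g\in\Gamma\equiv\Gamma_e\cap\Gamma_\nu .
\label{eq:key}
\eeq
Commutators of elements of $\Gamma_\nu$ leave $\vev{\phi_\nu}$ strictly invariant. Together
with $S$ they generate a group $T$, which is therefore diagonal in the neutrino mass basis. It
is normal in $\Gamma_\nu$, because it contains the commutator subgroup. So $\Gamma_\nu$
permutes the one-dimensional joint eigenspaces of $T$. Each of these is spanned by a column of
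$U$, and one is spanned by $u$. Thus $\Gamma_\nu$ maps $u$ to a column of $U$, up to a phase.
The same argument with $G_e$ in place of $S$ shows that $\Gamma_e$ permutes
$|e\rangle,|\mu\rangle,|\tau\rangle$, up to phases. For $g\in\Gamma$, the vector $\rho(g)u$ is
then a column whose moduli are a permutation of those of $u$. By (B) it is proportional to $u$,
which proves Eq.~\eqref{eq:key}.

\smallskip
(ii) Suppose that $q_e-q_\mu$ is not in the group of charges generated by $\Delta$. By duality
for finite Abelian groups, some $t\in G_e$ acts trivially on all charges in $\Delta$ but not on
$q_e-q_\mu$. Each $\vev{\phi^a_\nu}$ is an eigenvector of $t$, so $t\in\Gamma$. But $t$ changes
the phase of $u_eu_\mu^*\neq0$, contradicting Eq.~\eqref{eq:key}. So $d$ is finite.

Join two elements of the group generated by $\Delta$ when their difference lies in $\Delta$.
Every finite connected graph has a vertex whose removal leaves it connected, and here, by
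translation symmetry, all vertices have this property. There are consequently at least two
vertices at each of the distances $1,\dots,d-1$ from $0$. Counting also $0$ and $q_e-q_\mu$, we
find $|G_e|\ge2d$.

\smallskip
(iii) Let $B$ be the collection of all the matrices $\phi^a\phi^{a\dagger}$, from both sectors.
It is neutral under $H$, and the stabiliser of $\vev B$ in $G$ is $\Gamma$. Let ${\cal F}_k$ be
the space of functions on the orbit $G\vev B$ given by polynomials in $B$ of degree at most
$k$. If ${\cal F}_k={\cal F}_{k+1}$, then ${\cal F}_k$ is closed under multiplication by the
entries of $B$, and so contains all functions on this finite orbit. Otherwise ${\cal F}_{k+1}$
has at least one more irreducible constituent than ${\cal F}_k$. Functions on an orbit form a
subrepresentation of the regular representation, which has $\sum_r\dim r$ constituents. Degree
$\sum_r\dim r-1$ therefore gives all of them.

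By Eq.~\eqref{eq:key}, $g\vev B\mapsto\rho(g)uu^\dagger\rho(g)^\dagger$ is a well-defined
function on the orbit. Represent it by a polynomial of that degree and average over $G$. This
gives an insertion with vev $uu^\dagger$. At least one of its parts that are homogeneous in
each multiplet has a non-zero $e\mu$ entry.
\end{proof}

Assumption (B) cannot simply be dropped from part (ii). If every neutrino multiplet is an
eigenvector of $G_e$, then $\Delta=\{0\}$ and the bilinears are harmless. The limit comes from
the residual symmetry that predicts a column of the mixing matrix.

The measured mixing angles make the bound on $n$ independent of the group.

\begin{corollary}\label{cor:six}
Let $G$ be an irreducible finite subgroup of $U(3)$ satisfying {\rm(A)} and {\rm(B)}, with $U$
inside the $3\sigma$ ranges of Ref.~\cite{nufit}. Then $n\le6$ for every $H$. If $G$ is
imprimitive, then $n\le2$.
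\end{corollary}

\begin{proof}
The charges in $\Delta$ are trivial on the centre, so in part (ii) we may replace $G_e$ by its
image $\bar G_e$ in $PGL(3,\mathbb C)$. We use Blichfeldt's classification~\cite{Blichfeldt}.
Either $G$ is imprimitive, that is, monomial in some orthonormal basis, or its image is $A_5$,
$A_6$, $PSL(2,7)$ or a subgroup of the Hessian group $Z_3^2\rtimes SL(2,3)$.

An Abelian subgroup of the listed groups has order at most $7$ or is $Z_3^2$. In the first case
$d\le3$. In the second, $d\le2$, since $\Delta=-\Delta$ contains a basis of the subgroup it
generates.

Let $G$ be monomial. If some element of $G_e$ permutes the three axes cyclically, the only
diagonal matrices that commute with it are scalars. Then $\bar G_e=Z_3$ and $d=1$. Otherwise,
the charged leptons lie either along the three axes, or along $(0,0,1)$ and
$(1,\pm e^{i\gamma},0)/\sqrt2$ after a relabelling. If $S$ permutes the axes cyclically, $U$
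then has a row with squared moduli $(\frac13,\frac13,\frac13)$. If it does not, $u$ is supported
on one axis, or on two with equal moduli. The corresponding column has a zero or has squared
moduli $(\frac14,\frac14,\frac12)$ in some order. The data exclude all these possibilities.
\end{proof}

We do not claim that the value $6$ is attained. For any given vacuum the exact optimum is $2d$.

%=================
\section{Flavour symmetries}
\label{sec:models}
%=================

\subsection{\boldmath $A_4$, $S_4$ and the $\Delta$ series}

For $G_e=Z_3$, Theorem~\ref{thm:limit} gives $d=1$. The best exponent is thus exactly $2$ in
all models of this type based on $A_4$, $S_4$, $\Delta(3m^2)$ or $\Delta(6m^2)$.

In $A_4$ the insertion is easily written down. Since $d$ is finite, some neutrino flavon is a
triplet. In the basis where $S=\diag(1,-1,-1)$ its vev is $\eps_\nu(1,0,0)$, and
$X=\phi\phi^\dagger$ has $|X_{e\mu}|=\eps_\nu^2/3$. The usual $A_4$ models have $n=1$ for
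generic coefficients~\cite{FHLM}, so a better shaping symmetry can gain one power and no more.

\subsection{\boldmath $A_5\ltimes{\rm CP}$ symmetry}
\label{sec:A5}

The model favoured in Ref.~\cite{CLMV} has $G_e=Z_5$ and $G_\nu=Z_2\times{\rm CP}$, with
maximal $\theta_{23}$ and Dirac phase (Case II of Ref.~\cite{DHM}). Theorem~\ref{thm:limit}
gives $n\le4$, and a direct calculation improves this.

\begin{proposition}\label{prop:A5}
For any set of neutrino flavons that gives non-degenerate neutrinos in this model, there is an
insertion with $X_{e\mu}\ne0$ that is linear in one bilinear $\phi_\nu\phi_\nu^\dagger$ and
contains no other flavon. Hence $n\le2$ for every $H$.
\end{proposition}

\begin{proof}
Realise $A_5$ as the rotations of an icosahedron. Its five-fold axes, with projectors
$P_1,\dots,P_6$, are
\beq
(c,\pm s,0),\quad(0,c,\pm s),\quad(\pm s,0,c),\qquad
c^2=\frac{5+\sqrt5}{10},\quad s^2=\frac{5-\sqrt5}{10}.
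\label{eq:axes}
\eeq
Here $|e\rangle=(c,s,0)$, while $|\mu\rangle$ and $|\tau\rangle$ are $(-s,c,\pm i)/\sqrt2$. The
neutrino sector preserves $S=\diag(-1,1,-1)$ and complex conjugation. Each vev is thus real up
to an overall phase, which cancels in $\phi\phi^\dagger$ and which we drop. A real symmetric
$X$ that commutes with $S$ has
\beq
|X_{e\mu}|^2=\tfrac1{10}\,D^2+\tfrac12c^2X_{xz}^2,\qquad D\equiv X_{yy}-X_{xx}.
\label{eq:Xemu}
\eeq
We go through the non-trivial representations, leaving out the overall size of the vev.

\emph{Triplet $\bf3$.} The vev is $(0,1,0)$, and $X=\phi\phi^T$ has $D=1$.

\emph{Triplet $\bf3'$.} Its matrices are obtained by $\sqrt5\to-\sqrt5$. This replacement turns
the $P_i$ into projectors $P_i'$ that are permuted in the same way. The vev is again $(0,1,0)$,
and
\[
X=\sum_i(\phi^TP_i'\phi)\,P_i=2\,\diag(c^4,\,2s^2c^2,\,s^4),\qquad D=\frac{1-\sqrt5}{5}.
\]

\emph{Quintet.} This is a traceless symmetric matrix $Q$ with $Q_{xy}=Q_{yz}=0$. For $X=Q^2$ we
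have $D=Q_{yy}^2-Q_{xx}^2-Q_{xz}^2$ and $X_{xz}=-Q_{xz}Q_{yy}$. Both vanish only if $Q$ is
proportional to $\diag(1,1,-2)$ or $\diag(1,-1,0)$. In these two directions the second
contraction, $X=\sum_i({\rm tr}\,QP_i)^2P_i$, has $D=-18/(5\sqrt5)$ and $D=6/(5\sqrt5)$
respectively.

\emph{Quartet.} Write it as five numbers with zero sum, permuted by $A_5$, with $S=(12)(34)$.
The vev is $(a+b,\,a+b,\,a-b,\,a-b,\,-4a)$. Let $t_{ij}$ be the unit axis of the three-fold
rotation that fixes the letters $i$ and $j$, and take
$X=\sum_{i<j}(\phi_i-\phi_j)^2\,t_{ij}t_{ij}^T$. The axes $t_{i5}=(1,\pm1,\pm1)/\sqrt3$ do not
contribute to $D$, and $t_{12}$ and $t_{34}$ have zero weight. The other four have weight
$4b^2$. They are $(\varphi^{-1},\pm\varphi,0)/\sqrt3$ and $(0,\varphi^{-1},\pm\varphi)/\sqrt3$,
with $\varphi=(1+\sqrt5)/2$. Thus $D=\frac83\varphi^2b^2$.

The only multiplets left are singlets and quartets with $b=0$. Their vevs all preserve the same
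$A_4$ subgroup, under which $L$ is irreducible. On their own they give three degenerate
neutrinos.
\end{proof}

If a $\bf3$ with vev $\eps_\nu$ is present, Eq.~\eqref{eq:Xemu} gives
$|X_{e\mu}|=\eps_\nu^2/\sqrt{10}$. If instead $K$ is linear in the flavons, with largest
singular value $\eps_\nu$, Eq.~\eqref{eq:mm} gives $|(KK^\dagger)_{e\mu}|>0.06\,\eps_\nu^2$ for
a heaviest neutrino of $0.05$~eV. In these two cases Eq.~\eqref{eq:bound} becomes
\beq
\eps_\nu^2\,|\Delta a_\mu|\;\lesssim\;1\times10^{-13}\qquad\text{and}\qquad
\eps_\nu^2\,|\Delta a_\mu|\;\lesssim\;5\times10^{-13},
\eeq
for every $Z_N$ and every charge assignment.

The benchmark of Ref.~\cite{CLMV} has $\eps_\nu=0.1$ and
$C_{\mu\mu}=1.5\times10^{-9}~{\rm GeV}^{-2}$. There these terms alone give
${\rm BR}(\mu\to e\gamma)\simeq6\times10^{-9}\eta^2$ and at least $2\times10^{-10}\eta^2$,
respectively. The estimate $8\times10^{-15}$ of Ref.~\cite{CLMV} counts only operators without
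conjugate flavons. At $\eps_\nu=0.1$, an untuned model has $|\Delta a_\mu|$ below the
experimental uncertainty. One can still take $\eps_\nu$ very small, as was done for $A_4$ in
Ref.~\cite{Carone}, or look for mediators that make $\eta$ small. The shaping symmetry enforces
neither.

\subsection{Sign-flip models with optimal suppression}
\label{sec:signs}

Theorem~\ref{thm:limit} assumes that the shaping symmetry commutes with $G$. Dropping this
assumption, we can store the breaking of $G$ entirely in the signs of the vevs and hide those
signs from all operators of low order.

Let $G$ be finite, possibly including CP transformations. We keep any charged-lepton sector
whose flavons preserve a group $G_e$ that distinguishes the three flavours. It may have further
symmetries acting on $E$ and $\phi_e$. Let $G$ act by signed permutations on real vectors with
components labelled by $\omega\in\Omega$, and choose a vector $\Phi^0$ with entries $\pm1$.

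The neutrino flavons are $p\ge2$ real multiplets $\chi^1,\dots,\chi^p$ with components in
$\Omega$. The first transforms by the signed permutations, and the others by the same
permutations without signs. We define their product and take their vevs to be
\beq
\Phi_\omega=\chi^1_\omega\chi^2_\omega\cdots\chi^p_\omega,\qquad
\vev{\chi^1_\omega}=\eps_\nu\Phi^0_\omega,\qquad
\vev{\chi^j_\omega}=\eps_\nu\quad(j\ge2).
\label{eq:chi}
\eeq
The shaping group ${\cal N}$ consists of the transformations
\beq
\chi^j_\omega\to s^j_\omega\chi^j_\omega,\qquad(L,E)\to z\,(L,E),\qquad
s^j_\omega=\pm1,\qquad\prod_{j=1}^ps^j_\omega=z^2\quad\text{for every }\omega .
\eeq
It is Abelian and is normalised by $G$. The full symmetry is ${\cal N}\rtimes G$.

\begin{theorem}\label{thm:signs}
Include every operator allowed by ${\cal N}\rtimes G$. With the vevs \eqref{eq:chi}:
\begin{enumerate}
\item[(i)] $K$ starts at order $\eps_\nu^p$. For any subgroup $G_\nu\subset G$ of index greater
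than two, $\Omega$ and $\Phi^0$ can be chosen so that its leading term is the most general
$G_\nu$-invariant symmetric matrix.
\item[(ii)] All off-diagonal $C_{\ell\ell'}$ are ${\cal O}(\eps_\nu^{2p})$. If the leading $K$
fits the oscillation data, then $n=2p$.
\item[(iii)] If $\vev{\phi_e}$ preserves a CP transformation in $G$, all
${\rm Im}\,C_{\ell\ell}$ are ${\cal O}(\eps_\nu^{2p})$, however large the CP violation in $K$.
\end{enumerate}
Now let the vevs be determined by the most general scalar potential, with $p\ge3$, all vevs of
order $\eps$, and masses and cubic couplings of order $\eps\Lambda_f$. Suppose that its
renormalisable part has a non-degenerate minimum at which $\phi_e$ and the squares
$(\chi^j_\omega)^2\neq0$ are $G_e$-invariant.
\begin{enumerate}
\item[(iv)] For each choice of signs, the full potential has a local minimum that differs from
a configuration with this property by a relative amount ${\cal O}(\eps^{2p-4})$. The
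$G_e$-violating parts of $Y$ and $\widetilde C$ are suppressed by at least this power.
\end{enumerate}
\end{theorem}

\begin{proof}
The group ${\cal N}$ contains the simultaneous flip of $\chi^j_\omega$ and $\chi^{j'}_\omega$
for any one $\omega$. In an allowed monomial, the exponent of $\chi^j_\omega$ therefore has the
same parity for all $j$. Its dependence on $\chi$ is of the form
\beq
\big[\text{a monomial in the squares }(\chi^j_\omega)^2\big]\times\prod_{\omega\in A}\Phi_\omega,
\qquad A\subset\Omega .
\eeq
The elements with $z=i$ require $|A|$ to be odd in the Weinberg operator. They require it to be
even in the potential and in all operators that conserve lepton number. In the latter cases,
either $A$ is empty or the degree is at least $2p$. We call the sum of the terms with empty $A$
the even part. It is $G$-covariant by itself.

(i) The lowest term of $K$ is a general linear covariant of $\Phi$. Take $\Omega=G/G_\nu$ with
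unsigned permutations, and let $\Phi^0$ be $-1$ on the trivial coset and $+1$ elsewhere. The
linear covariants are $\sum_\omega\Phi_\omega\;g_\omega\!\cdot\!K_0$, where $g_\omega$
represents the coset $\omega$ and $K_0$ is any $G_\nu$-invariant matrix. In the vacuum,
\[
K=\eps_\nu^p\,\big(|\Omega|\,{\cal P}-2\big)K_0 ,
\]
where ${\cal P}$ is the average over $G$. Since ${\cal P}$ is a projector and $|\Omega|>2$, this
map is invertible on the $G_\nu$-invariant matrices.

(ii) The squares of the vevs \eqref{eq:chi} are $G$-invariant. In the vacuum, the even parts of
$Y$ and $\widetilde C$ therefore respect every element of $G$ that preserves $\vev{\phi_e}$. The
matrices $YY^\dagger$ and $M$ built from them commute with $G_e$, so both are diagonal. The
remaining terms are ${\cal O}(\eps_\nu^{2p})$, and the masses are non-degenerate. This proves
the first claim. The bound $n\le2p$ of Section~\ref{sec:align} gives the second.

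(iii) The same two diagonal matrices commute with the antiunitary map that represents the
preserved CP transformation. This map fixes each eigenline of $YY^\dagger$. The eigenvalues of
the $M$ built from the even parts are therefore real.

(iv) In terms of the rescaled fields $x=\phi/\eps$, the potential is
$\eps^4\Lambda_f^4[\,{\cal V}_{\rm even}(x)+{\cal O}(\eps^{2p-4})\,]$, and ${\cal V}_{\rm even}$
equals the renormalisable part up to ${\cal O}(\eps)$. It is invariant under $G$ and under the
flip of any single $\chi^j_\omega$. The assumed minimum is fixed by each element of $G_e$
combined with the flips that restore its signs. By the implicit function theorem it continues,
for small $\eps$, to a locally unique minimum of ${\cal V}_{\rm even}$. By uniqueness, this
minimum is fixed by the same transformations. Its images under sign flips are minima as well.
A second use of the theorem shows that the remaining terms move each of them by
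${\cal O}(\eps^{2p-4})$. Before this last shift, the even parts of $Y$ and $\widetilde C$ are
$G_e$-invariant, as in (ii).
\end{proof}

The hypothesis of (iv) requires no relation among couplings. Suppose that $\phi_e$ alone has a
renormalisable potential with a non-degenerate $G_e$-invariant minimum, and add
$\sum_{j,\omega}[(\chi^j_\omega)^2-\eps^2]^2$. The hypothesis holds for this potential. By the
uniqueness argument above, it also holds in an open neighbourhood in the space of all
renormalisable couplings, including the cross couplings.

Those cross couplings do make the moduli $|\chi^j_\omega|$ unequal in general. This is harmless
for LFV, but it perturbs the residual symmetry of $K$, which is the usual vacuum alignment
problem. If $G_e$ is transitive on each $G$-orbit in $\Omega$, the problem is absent too, since
$G_e$-invariant moduli are then $G$-invariant. As in other models, $K$ also receives subleading
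corrections from insertions of $\phi_e$. We give two examples with small multiplets.

\paragraph{\boldmath $A_5\ltimes{\rm CP}$.}
Let $\Omega$ consist of three copies of the six axes \eqref{eq:axes}, with CP acting trivially
on $\chi$. Put minus signs on axes $1$ and $2$ in the first copy, on axis $5$ in the second and
on axis $6$ in the third. Each copy enters $K$ through $\sum_i\Phi_iP_i$ and
$(\sum_i\Phi_i){\bf 1}$. Since $\sum_iP_i=2\cdot{\bf 1}$, the leading $K$ is an arbitrary real
combination of ${\bf 1}$, $P_1+P_2$, $P_5$ and $P_6$. These span the real symmetric matrices
that commute with $S$. We thus recover the mixing pattern of Section~\ref{sec:A5}, now with
$n=2p$.

\paragraph{\boldmath $S_4$.}
Take the rotations of a cube, with $G_e=Z_3$ permuting the coordinate axes cyclically and
$|e\rangle=(1,1,1)/\sqrt3$. Let each $\chi^j$ consist of three sets of three components. In
$\chi^1$, the first set transforms as $(K_{xx},K_{yy},K_{zz})$ and has signs $(-,+,+)$. The
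other two transform as $(K_{yz},K_{zx},K_{xy})$ and have signs $(+,+,-)$ and $(+,-,+)$. Then
\beq
K=\eps_\nu^p\begin{pmatrix}
k_0-k_1&k_3-k_2&k_2-k_3\\
k_3-k_2&k_0+k_1&k_2+k_3\\
k_2-k_3&k_2+k_3&k_0+k_1
\end{pmatrix}
\eeq
with free couplings $k_i$. This is the general symmetric matrix with eigenvector $(0,1,1)$. It
fixes a column of $U$ with squared moduli $(\frac23,\frac16,\frac16)$, which is the well-known
TM$_1$ pattern with $\sin^2\theta_{12}\simeq0.318$. Here $G_e$ is transitive on each set, so
both the mixing prediction and the dipole alignment survive the cross couplings.

\medskip
To estimate the size of $p$ that is needed, we use the counting of Ref.~\cite{CLMV}, in which
each correction is of order $C_{\tau\tau}\eps_\nu^{\,n}$. At their benchmark, $n=8$ gives
${\rm BR}(\mu\to e\gamma)\sim10^{-16}$. This takes $p=4$ with the vevs \eqref{eq:chi}, and
$p=6$ suffices with a general potential. Under the conditions of part (iii), $p=5$ gives
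$|{\rm Im}\,C_{ee}|\sim4\times10^{-18}~{\rm GeV}^{-2}$, below the limit in
Eq.~\eqref{eq:limits}. These are order-of-magnitude estimates with unit coefficients.

%=================
\section{Conclusions}
%=================

We have determined how well a flavour symmetry can align the dipole and Yukawa matrices when
all the operators it allows are present. For a finite group whose residual symmetries fix a
column of the mixing matrix, the best exponent that a commuting Abelian symmetry can enforce is
exactly $2d\le|G_e|$. It is at most $6$ for irreducible finite subgroups of $U(3)$ with
realistic mixing, and it is $2$ for both $A_4$ and the $A_5\ltimes{\rm CP}$ model. This answers
the question raised in Ref.~\cite{CLMV}. It also shows that $Z_N$ shaping gives
$A_5\ltimes{\rm CP}$ no advantage over $A_4$.

The limit disappears when the flavour group permutes the shaping symmetry. Any finite group,
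with any residual-symmetry prediction for neutrino mixing, can then have its flavour-violating
dipoles postponed to order $2p$ when neutrino masses arise at order $p$. No symmetry can do
better. A large $\Delta a_\mu$ would therefore constrain the way the flavour group is broken,
but would not select the group.

Our statements concern the effective theory. The size of $C_{\mu\mu}$, the processes that $G_e$
allows, and the collider signals of the extra scalars depend on an ultraviolet completion,
which we have not constructed. The sign vacua are local minima, and we have not studied how one
of them is selected in the early universe.

\begin{thebibliography}{99}
\bibitem{gm2} Muon $g-2$ Collaboration, D.~P.~Aguillard et al., arXiv:2506.03069 and
arXiv:2606.17323.
\bibitem{WP25} R.~Aliberti et al., arXiv:2505.21476.
\bibitem{CLMV} L.~Calibbi, M.~L.~L\'opez-Ib\'a\~nez, A.~Melis and O.~Vives,
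\emph{Implications of the Muon g-2 result on the flavour structure of the lepton mass matrix},
arXiv:2104.03296.
\bibitem{MEG} MEG II Collaboration, K.~Afanaciev et al., arXiv:2504.15711.
\bibitem{JILA} T.~S.~Roussy et al., Science {\bf 381} (2023) 46, arXiv:2212.11841.
\bibitem{IPW} G.~Isidori, J.~Pag\`es and F.~Wilsch, arXiv:2111.13724.
\bibitem{LMPRV} M.~L.~L\'opez-Ib\'a\~nez, A.~Melis, M.~J.~P\'erez, M.~H.~Rahat and O.~Vives,
arXiv:2112.11455.
\bibitem{CHSV} L.~Calibbi, C.~Hagedorn, M.~A.~Schmidt and J.~Vandeleur, arXiv:2505.24350.
\bibitem{silence} A.~Di~Lecce, M.~Ekhterachian, M.~Pesut and S.~Stelzl, arXiv:2610.10718.
\bibitem{Chen} M.-C.~Chen, M.~Fallbacher, M.~Ratz and C.~Staudt, arXiv:1208.2947;
M.-C.~Chen, M.~Fallbacher, Y.~Omura, M.~Ratz and C.~Staudt, arXiv:1302.5576.
\bibitem{HS} M.~Holthausen and M.~A.~Schmidt, arXiv:1111.1730.
\bibitem{LMMV} M.~L.~L\'opez-Ib\'a\~nez, A.~Melis, D.~Meloni and O.~Vives, arXiv:1901.04526.
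\bibitem{BG} K.~S.~Babu and S.~Gabriel, arXiv:1006.0203.
\bibitem{HLS} M.~Holthausen, M.~Lindner and M.~A.~Schmidt, arXiv:1211.5143.
\bibitem{Krishnan} R.~Krishnan, arXiv:2309.11542.
\bibitem{GLMQ} B.~Grinstein, X.~Lu, C.~Mir\'o and P.~Qu\'ilez, arXiv:2412.16285.
\bibitem{MLFV} V.~Cirigliano, B.~Grinstein, G.~Isidori and M.~B.~Wise, hep-ph/0507001.
\bibitem{nufit} I.~Esteban et al., arXiv:2410.05380.
\bibitem{Blichfeldt} H.~F.~Blichfeldt, \emph{Finite Collineation Groups}, University of Chicago
Press (1917).
\bibitem{FHLM} F.~Feruglio, C.~Hagedorn, Y.~Lin and L.~Merlo, arXiv:0807.3160.
\bibitem{DHM} A.~Di~Iura, C.~Hagedorn and D.~Meloni, arXiv:1503.04140.
\bibitem{Carone} C.~D.~Carone, arXiv:1301.2027.
\end{thebibliography}

\end{document}
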